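\documentclass[conference]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pb}{P_{\mathrm{b}}}
\newcommand{\PB}{P_{\mathrm{B}}}

\title{From bit-MAP to block-MAP decoding of Reed-Muller codes via power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kudekar, Kumar, Mondelli, Pfister and Urbanke proved that, for Reed-Muller (RM) codes of constant rate on a binary memoryless symmetric channel, a polynomially small bit-MAP error probability forces the block-MAP error probability to vanish. The hard part is to bound the number of codewords of small weight. They do so by approximating each such codeword with a function of its iterated derivatives.

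We give a short, self-contained proof of the same theorem. Label the code positions by the elements of a finite field. A word of weight at most $w$ is determined by the first $2w$ power sums of its support, and for an RM codeword almost all of these sums are zero in the relevant range of $w$. Hence there are only $2^{o(w)}$ such codewords, and the union bound is a geometric series. The argument also covers bit error probabilities as large as $2^{-c\sqrt{n\ln n}}$, where $2^n$ is the block length and $c>\sqrt2$.
\end{abstract}

\begin{IEEEkeywords}
RM codes, BCH bound, power sums, weight distribution, MAP decoding.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

The Reed-Muller code RM$(n,v)$, which goes back to \cite{Muller,Reed}, consists of the functions $\F_2^n\to\F_2$ given by polynomials of degree at most $v$. Its length is $N=2^n$, its rate is $2^{-n}\sum_{i=0}^v\binom ni$, and its minimum distance is $2^{n-v}$ \cite[Ch.~13]{MS}.

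Proofs that these codes achieve capacity usually analyze one bit first and the whole block afterwards. For the erasure channel, both steps were carried out in \cite{BEC}. For a general binary memoryless symmetric (BMS) channel, Kudekar, Kumar, Mondelli, Pfister and Urbanke \cite{KKMPU} isolated the second step: if the bit error probability is $O(N^{-\delta})$ for some $\delta>0$, then the block error probability tends to $0$. This is the theorem that we reprove.

The proof in \cite{KKMPU} treats far and near codewords separately. The hypothesis rules out those far from the transmitted codeword, through a comparison with randomized decoders. The near ones are handled by a union bound, which requires an estimate of the weight distribution. That estimate rests on a lemma of Kaufman, Lovett and Porat \cite{KLP}, by which a function of small weight can be approximated from a few of its iterated derivatives. One then counts the possible approximations and optimizes an entropy expression. The derivative method was sharpened by Abbe, Shpilka and Wigderson \cite{ASW} and by Sberlo and Shpilka \cite{SS}.

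Later, Reeves and Pfister \cite{RP} showed that the bit error probability vanishes at all rates below the capacity of a BMS channel, and Abbe and Sandon \cite{AS} did the same for the block error probability. The passage from bits to blocks in \cite{AS} uses a list decoder in place of the randomized decoders, and it takes its weight bound from \cite{SS}. For erasure channels, Pfister, Sprumont and Z\'emor \cite{PSZ} relate the two thresholds through the support sizes of subcodes. Most recently, Pfister \cite{Pfister} proved the capacity result without weight bounds, by combining estimates from all affine subspaces of a given dimension with Finner's inequality. The capacity theorems of \cite{AS,Pfister} give the conclusion of \cite{KKMPU} whenever the limiting rate is strictly below capacity. They are driven by the gap to capacity, whereas \cite{KKMPU} assumes no such gap.

Our contribution is to replace the derivative method by a direct count, based on two classical facts. The first, due to Kasami, Lin and Peterson \cite{Kasami}, is that the $j$-th power sum of an RM codeword vanishes when $j$ has few ones in binary. The second is the Vandermonde argument behind the BCH bound \cite{Hocquenghem,BRC}. The usual way to combine them is to stop at the first power sum that need not vanish, which places the RM code inside an extended BCH code \cite[Ch.~13]{MS}. We continue past that point and observe that the nonvanishing sums remain rare. To our knowledge, this way of bounding the weight distribution is new. We prove both facts below, so that the only outside tools are the Vandermonde determinant and the inequalities of Markov and Hoeffding.

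In Section~\ref{sec:main} we state the theorem and deduce it from two lemmas. These are proved in Section~\ref{sec:proofs}, where we also record quantitative refinements. Section~\ref{sec:concl} sums up.

\section{Main Result}\label{sec:main}

We begin with notation. The weight of a word is its number of ones, and $A_w$ is the number of codewords of weight $w$. A uniformly random codeword $X$ is sent over a BMS channel with transition probabilities $Q(\cdot\mid\cdot)$, and $Y$ is received. We write $p(y\mid x)=\prod_i Q(y_i\mid x_i)$. The Bhattacharyya parameter of the channel is
\begin{equation*}
z=\sum_{u}\sqrt{Q(u\mid0)\,Q(u\mid1)},
\end{equation*}
where sums over outputs are integrals if the output is continuous. Two decoders are compared:
\begin{itemize}
\item The \emph{bit-MAP decoder} chooses, for each $i$, a most probable value $\hat X_i$ of $X_i$ given $Y$. We set $\Pb=\frac1N\sum_i\PP(\hat X_i\ne X_i)$.
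\item The \emph{block-MAP decoder} chooses a most probable value of $X$ given $Y$. Its error probability $\PB$ is the smallest block error probability of any decoder.
\end{itemize}
Finally, $B_m$ denotes the number of ones among $m\ge1$ independent fair bits. Hoeffding's inequality \cite{Hoeffding} states that
\begin{equation}\label{eq:hoeffding}
\PP(B_m\ge m/2+t)\le e^{-2t^2/m}\qquad\text{for all }t\ge0.
\end{equation}

The following is \cite[Theorem~1]{KKMPU}.

\begin{theorem}[Bit errors control block errors]\label{th:main}
Let the codes RM$(n,v_n)$ have rates $R_n\to R\in(0,1)$ as $n\to\infty$, and let them be used on a BMS channel with Bhattacharyya parameter $z\in(0,1)$. If $\Pb=O(2^{-n\delta})$ for some $\delta>0$, then $\PB\to0$.
\end{theorem}

The first lemma reduces the problem to codewords of small weight. It is not new: the split into near and far codewords is that of \cite{KKMPU}, and the decoder in its proof is that of \cite{AS}.

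\begin{lemma}[Truncated union bound]\label{lm:union}
For every binary linear code of length $N$, every BMS channel and every integer $T\ge1$,
\begin{equation*}
\PB\le\frac{2N}{T}\,\Pb+\sum_{w=1}^{T}A_wz^w.
\end{equation*}
\end{lemma}

The second lemma is where our proof departs from earlier ones.

\begin{lemma}[Few codewords have small weight]\label{lm:count}
Let $0\le v\le n$ and $0\le\ell<n$ be integers, and put
\begin{equation*}
\rho=\PP(B_{n-\ell}\ge n-v).
\end{equation*}
For every integer $w$ with $1\le w\le2^{n-\ell-1}$, the code RM$(n,v)$ has at most $2^{4n\rho w}$ codewords of weight at most $w$.
\end{lemma}

The theorem follows once $\ell$ is chosen so that $n\rho\to0$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Throughout, $n$ is large. Since $\PP(B_n>v_n)=1-R_n$ is bounded away from $0$, inequality \eqref{eq:hoeffding} gives a constant $K>0$ with $v_n\le n/2+K\sqrt n$. In particular, the minimum distance $d=2^{n-v_n}$ tends to infinity. Moreover, $n-v_n\ge(n-\ell)/2+(\ell/2-K\sqrt n)$, so a second use of \eqref{eq:hoeffding} gives
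\begin{equation}\label{eq:rho}
\rho\le e^{-(\ell-2K\sqrt n)^2/(2n)}\qquad\text{for }2K\sqrt n\le\ell<n.
\end{equation}

We may assume that $\delta\le1$. Take $\ell=\lfloor\delta n/2\rfloor$. Then $n\rho\to0$ by \eqref{eq:rho}, and so $q=z\,2^{4n\rho}$ tends to $z<1$. Let $T=2^{n-\ell-1}$. Lemma~\ref{lm:count} gives $A_wz^w\le q^w$ for $1\le w\le T$, and $A_w=0$ for $1\le w<d$. By Lemma~\ref{lm:union},
\begin{equation}\label{eq:final}
\PB\le2^{\ell+2}\Pb+\sum_{w\ge d}q^w=2^{\ell+2}\Pb+\frac{q^{d}}{1-q}.
\end{equation}
The first term is $O(2^{-n\delta/2})$, and the second tends to $0$.
\end{proof}

\section{Proof of Lemmas and Extensions}\label{sec:proofs}

We prove the lemmas in the order in which they were stated.

\begin{proof}[Proof of Lemma~\ref{lm:union}]
Consider the following decoder. It computes the word $\hat X$ of bit-MAP decisions and lists the codewords within Hamming distance $T/2$ of $\hat X$. It returns a listed codeword $x$ that maximizes $p(Y\mid x)$, or an arbitrary codeword if the list is empty. Its error probability is at least $\PB$.

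The expected distance between $\hat X$ and $X$ is $N\Pb$. By Markov's inequality, $X$ is missing from the list with probability at most $2N\Pb/T$.

If $X$ is on the list and the decoder errs, then some codeword $x'\ne X$ within distance $T$ of $X$ satisfies $p(Y\mid x')\ge p(Y\mid X)$. The latter event makes no reference to the list. For fixed codewords $x,x'$ at distance $w$,
\begin{multline*}
\PP\bigl(p(Y\mid x')\ge p(Y\mid x)\bigm|X=x\bigr)\\
\le\sum_y\sqrt{p(y\mid x)\,p(y\mid x')}=z^w,
\end{multline*}
because the sum factors over the positions. By linearity, exactly $A_w$ codewords lie at distance $w$ from $x$. A union bound over $x'$ finishes the proof.
\end{proof}

For the second lemma, fix a basis $e_1,\dots,e_n$ of the field $\F_N$ over $\F_2$, and identify $(a_1,\dots,a_n)\in\F_2^n$ with $a=\sum_ka_ke_k$. The \emph{power sums} of a word $f:\F_N\to\F_2$ are
\begin{equation*}
S_j(f)=\sum_{a\in\F_N}f(a)\,a^j\in\F_N,\qquad j=0,1,2,\dots,
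\end{equation*}
where $0^0=1$. Let $s(j)$ be the number of ones in the binary expansion of $j$.

\begin{proof}[Proof of Lemma~\ref{lm:count}]
\emph{Step 1: a word of weight at most $w$ is determined by $S_0,\dots,S_{2w-1}$.} Suppose that two distinct words of weight at most $w$ share these sums. Let $b_1,\dots,b_r\in\F_N$ be the positions where they differ, so that $1\le r\le2w$. Then $b_1^j+\dots+b_r^j=0$ for $0\le j<r$. This is impossible, since the Vandermonde matrix of $r$ distinct field elements is invertible.

\emph{Step 2: if $f\in\mathrm{RM}(n,v)$ and $s(j)<n-v$, then $S_j(f)=0$.} The power $a^j$ is a product of $s(j)$ factors of the form $a^{2^i}=\sum_ka_ke_k^{2^i}$, each linear in $a_1,\dots,a_n$. Thus $f(a)a^j$ is a polynomial in $a_1,\dots,a_n$, with coefficients in $\F_N$, of degree at most $v+s(j)<n$. Each of its monomials omits a variable, and therefore sums to zero over $\F_2^n$ in characteristic~$2$.

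\emph{Step 3: counting.} By Steps 1 and 2, a codeword of weight at most $w$ is determined by its power sums with indices in
\begin{equation*}
J=\{j:\ 0\le j<2w,\ s(j)\ge n-v\}.
\end{equation*}
Each sum takes at most $2^n$ values, so there are at most $2^{n|J|}$ such codewords. Let $m$ be the least integer with $2^m\ge2w$. Then $2^m<4w$ and $m\le n-\ell$. The binary digits of a uniform element of $\{0,\dots,2^m-1\}$ are $m$ independent fair bits, so
\begin{equation*}
|J|\le2^m\,\PP(B_m\ge n-v)\le4w\rho.\qedhere
\end{equation*}
\end{proof}

The proof of Theorem~\ref{th:main} is now complete. The minimum distance bound that it uses also follows from Steps 1 and 2. Indeed, $s(j)<n-v$ for all $j<2^{n-v}-1$, so a codeword of weight $r$ with $1\le r<2^{n-v}$ would have $S_0=\dots=S_{r-1}=0$, which the Vandermonde argument forbids.

The next two remarks compare our estimates with those of \cite{KKMPU}.

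\begin{remark}[Weaker hypothesis and decay of $\PB$]\label{rmk:decay}
Fix $c>c'>\sqrt2$, and take $\ell=\lceil c'\sqrt{n\ln n}\,\rceil$ in the proof of Theorem~\ref{th:main}. By \eqref{eq:rho}, $n\rho\le n^{1-(c')^2/2+o(1)}\to0$, so we still have $q\to z$. Inequality \eqref{eq:final} does not use the hypothesis on $\Pb$, and for large $n$ it gives
\begin{equation*}
\PB\le2^{c\sqrt{n\ln n}}\,\Pb+z^{(1-o(1))d},
\end{equation*}
where $d\ge2^{n/2-K\sqrt n}$. As $c>\sqrt2$ is arbitrary, $\PB\to0$ whenever $\Pb=O(2^{-c_0\sqrt{n\ln n}})$ for some $c_0>\sqrt2$. Under the original hypothesis, $\PB\le2^{-n\delta+O(\sqrt{n\ln n})}$. This recovers the extensions outlined in \cite[Remarks~7 and~8]{KKMPU}, where $\Pb=O(2^{-n^{1/2+\delta'}})$ is required for some $\delta'>0$. Since the channel enters only through $z$, it may also vary with $n$, provided that its Bhattacharyya parameter stays at most $z$.
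\end{remark}

\begin{remark}[Strength of the weight bound]
Let $1\le\ell<v\le n$ and $w=2^{n-\ell-1}$. Then $J$ consists of the strings of $n-\ell$ bits with at most $v-\ell$ zeros, so $|J|=D$ with $D=\sum_{i=0}^{v-\ell}\binom{n-\ell}{i}$. Step 3 bounds the number of codewords of weight at most $w$ by $2^{nD}$. The corresponding exponent in \cite[Lemma~5]{KKMPU} is a constant times $(v+2)^2(n\ell+D)$, which at constant rate is larger by a factor of order at least $n$. The finer analysis of \cite{SS} has, at constant rate and up to an additive term polynomial in $n$, a factor of order $\ell$ in place of our $n$. It is therefore sharper when $\ell=o(n)$, but Theorem~\ref{th:main} does not need this precision.
\end{remark}

\section{Conclusions}\label{sec:concl}

We have proved the bit-to-block theorem of \cite{KKMPU}, under its original hypotheses, without approximating codewords by their derivatives. A codeword of small weight is described exactly by a short list of power sums, and the length of this list is given by a binomial tail. Besides linearity, the only property of RM codes that enters is the vanishing of the power sums in Step 2. The same count is therefore available for any extended binary cyclic code of length $2^n$ whose zeros include most small exponents.

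\end{document}
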